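\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C_\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tcr}{tcr}

\begin{document}

\title{Counting twisted conjugacy classes in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the twisted conjugacy growth of every automorphism $\varphi$ of a non-elementary hyperbolic group, for every finite generating set. Let $\Cl(n)$ be the set of $\varphi$-conjugacy classes meeting the ball of radius $n$, and let $\lambda$ be the growth rate. Then
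$$\sharp\Cl(n)\asymp \lambda^n/n \quad\text{or}\quad \sharp\Cl(n)\asymp\lambda^n,$$
according to whether or not $\varphi$ changes word lengths by a bounded amount. The second formula holds in any finitely generated group whenever the mapping torus of $\varphi$ is acylindrically hyperbolic. Consequently, the twisted conjugacy ratio of Ciobanu, Crowe and Senden is positive for every automorphism of infinite outer order of a non-elementary hyperbolic group or of a group with infinitely many ends. For automorphisms of finite order, its vanishing depends on the generating set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $G$ be a group with a finite symmetric generating set $S$. Write $|x|$ for the word length, $B_n$ for the ball of radius $n$, and
$$\lambda:=\lim_{n\to\infty}(\sharp B_n)^{1/n}.$$
Given an endomorphism $\varphi$ of $G$, the elements $g$ and $xg\varphi(x)^{-1}$ are said to be \emph{$\varphi$-conjugate}. The resulting classes index the fixed point classes in Nielsen theory. We denote by $\Cl(n)$ the set of those which meet $B_n$.

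For $\varphi=\mathrm{id}$ the counting problem is well understood in negative curvature. Coornaert--Knieper \cite{CK1,CK2} and Antol\'in--Ciobanu \cite{AC} proved that a non-elementary hyperbolic group has about $\lambda^n/n$ conjugacy classes meeting $B_n$. Gekhtman--Yang \cite{GY} extended this formula to statistically convex-cocompact actions with a contracting element, and Ding--Yang \cite{DY} recently counted conjugacy classes in acylindrically hyperbolic groups. The factor $1/n$ accounts for the cyclic permutations of a word.

Much less is known for other automorphisms. By work of Levitt--Lustig \cite{LL} and Fel'shtyn \cite{F1}, every automorphism of a non-elementary hyperbolic group has infinitely many twisted conjugacy classes. An argument of Delzant gives the same conclusion when $\Inn(G)$ is infinite and $\Aut(G)$ is acylindrically hyperbolic; see \cite{SV}. Fel'shtyn \cite{F2} proposed the problem of counting these classes by size. For word length, it has been studied in virtually abelian groups \cite{DL,EL} and generalised Heisenberg groups \cite{V}.

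Ciobanu, Crowe and Senden \cite{CCS} introduced the \emph{twisted conjugacy ratio}
$$\tcr_S(\varphi):=\limsup_{n\to\infty}\frac{\sharp\Cl(n)}{\sharp B_n}.$$
It generalises the conjugacy ratio, which Ciobanu, Cox and Martino \cite{CCM} conjectured to be positive only for virtually abelian groups. The ratio is computed in \cite{CCS} for virtually abelian groups, and examples of exponential growth are given in which it vanishes. To our knowledge, it has remained open whether it vanishes for all automorphisms of hyperbolic groups, or even of the free group of rank two.

\subsection{Statement of main results}
We settle this problem by finding the order of $\sharp\Cl(n)$ in all cases. Call an automorphism $\varphi$ a \emph{rough isometry} if
$$\sup_{x\in G}\big||\varphi(x)|-|x|\big|<\infty.$$
The symbol $\asymp$ means equality up to a multiplicative constant independent of $n$.

\begin{mainthm}
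Let $G$ be a non-elementary hyperbolic group with a finite generating set $S$, and let $\varphi\in\Aut(G)$.
\begin{enumerate}
\item If $\varphi$ is not a rough isometry, then $\sharp\Cl(n)\asymp\lambda^n\asymp\sharp B_n$.
\item If $\varphi$ is a rough isometry, then $\sharp\Cl(n)\asymp\lambda^n/n$. This can happen only when $\varphi$ has finite order in $\Out(G)$.
\end{enumerate}
In particular, $\tcr_S(\varphi)=0$ if and only if $\varphi$ is a rough isometry.
\end{mainthm}

The case of infinite outer order comes from a result which does not require $G$ to be hyperbolic. The \emph{mapping torus} of an injective endomorphism $\varphi$ is the group
$$\Gamma_\varphi:=\langle G,t\mid txt^{-1}=\varphi(x),\ x\in G\rangle .$$

\begin{thm}\label{torus}
Let $\varphi$ be an injective endomorphism of a finitely generated group $G$. If $\Gamma_\varphi$ is acylindrically hyperbolic, then for every finite generating set of $G$,
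$$\sharp\Cl(n)\asymp\sharp B_n\asymp\lambda^n.$$
\end{thm}

\begin{rem}
Injectivity cannot be dropped. Since $g$ is $\varphi$-conjugate to $\varphi(g)$, we have $\sharp\Cl(n)\le\sharp\varphi(B_n)$. If $G$ is non-elementary hyperbolic and $\ker\varphi$ is infinite, this is exponentially smaller than $\lambda^n$ by growth tightness \cite{AL}.
\end{rem}

\subsection{Applications}
Theorem \ref{torus} combines with results of Genevois and Horbez on automorphism groups to give the following.

\begin{cor}\label{examples}
Let $G$ be finitely generated and let $\varphi\in\Aut(G)$ have infinite order in $\Out(G)$. Then $\sharp\Cl(n)\asymp\sharp B_n$ for every finite generating set, in each of these cases:
\begin{enumerate}
\item $G$ has infinitely many ends;
\item $G$ is not virtually cyclic and is hyperbolic relative to a finite collection of finitely generated proper subgroups, whose conjugacy classes are permuted by $\varphi$;
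\item $G$ is a right-angled Artin group whose graph has at least two vertices and is not a join.
\end{enumerate}
\end{cor}

For a free basis, the exceptional automorphisms can be listed.

\begin{cor}\label{free}
Let $G$ be a free group of finite rank at least two, and let $S$ consist of a basis and its inverses. Then $\tcr_S(\varphi)>0$ for $\varphi\in\Aut(G)$, unless $\varphi$ is an inner automorphism composed with a permutation of $S$. In that case $\tcr_S(\varphi)=0$.
\end{cor}

The same exceptional set occurs in the study of generic stretching factors by Kaimanovich--Kapovich--Schupp \cite{KKS} and of the curl by Myasnikov--Shpilrain \cite{MS}.

Corollary \ref{free} shows that the twisted form of the conjugacy ratio conjecture is false. It also separates $\tcr_S(\varphi)$ from the degree of twisted commutativity, which agrees with it in finite groups and is always zero in free groups \cite{CCS}.

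\begin{rem}
Theorem 5.11 in the arXiv version of \cite{CCS} states that $\tcr_S(\varphi)=0$ for every automorphism of finite order of a hyperbolic group and every $S$. By the Main Theorem, this statement needs the further hypothesis that $\varphi$ is a rough isometry, which holds for instance when $\varphi(S)=S$. Explicit counterexamples without that hypothesis are given in \S\ref{finiteexamples}.
\end{rem}

The last corollary extends the theorem of Antol\'in--Ciobanu \cite{AC} on conjugacy growth series.

\begin{cor}\label{series}
In case \textup{(2)} of the Main Theorem, the series $\sum_n\sharp\Cl(n)z^n$ is transcendental over $\mathbb Q(z)$.
\end{cor}

We do not decide whether the series is transcendental in case (1), nor whether the upper limit defining $\tcr_S(\varphi)$ is a limit.

\subsection{Outline of the proof of Main Theorem}
If $g$ and $g'$ are $\varphi$-conjugate, then $gt$ and $g't$ are conjugate in $\Gamma_\varphi$. The axis of $gt$ spells the bi-infinite word
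$$\cdots\varphi^{-1}(g)\cdot g\cdot\varphi(g)\cdots,$$
and the conjugacy class remembers this word but not where $g$ begins. For $\varphi=\mathrm{id}$, about $n$ starting points are equally good. In case (1), a typical $g\in B_n$ and its image $\varphi(g)$ have different statistics, so the starting point can be recovered.

\smallskip\noindent\textbf{1. Infinite outer order.}
We realise the axis in a projection complex for $\Gamma_\varphi$. Its vertices carry an integer height, which $t$ raises by one. A distribution of heights on $\Z$ cannot be invariant under this shift. Hence some weight on heights has positive mean along $g$ and negative mean along $\varphi^{-1}(g)$. We construct a definite proportion of elements $g$ for which the partial sums of the weight have a deep local minimum at the start of $g$. An axis has only boundedly many suitable minima.

\smallskip\noindent\textbf{2. Finite outer order.}
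Here heights are not available, and we count the products $b\varphi(a)$ with $|a|+|b|=n$. Their coincidences are controlled by the series $\sum_z\lambda^{-(|z|+|\varphi^{-1}(z)|)/2}$. By a theorem of Cantrell and Tanaka, it converges unless $\varphi$ is a rough isometry.

\smallskip\noindent\textbf{3. Rough isometries.}
Twisted cyclic permutations now preserve length up to a constant, and the classical argument gives the upper bound $\lambda^n/n$.

\smallskip\noindent\textbf{Organisation of the paper.}
Standard paths and axes are set up in \S\ref{prelim}. Elements with positive drift are produced in \S\ref{drift} and used in \S\ref{lower} to prove Theorem \ref{torus}. Finite outer order is treated in \S\ref{finite}, and \S\ref{rough} completes the proof of the Main Theorem. The corollaries are derived in \S\ref{applications}.

\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
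We write $A\prec B$, or $B\succ A$, if $A\le CB$ for a constant $C$. Constants depend on the groups, the generating set and the auxiliary choices fixed below, but never on $n$. Let $\sigma_n$ be the number of elements of length $n$. Since $\sigma_{i+j}\le\sigma_i\sigma_j$, we have $\sigma_n\ge\lambda^n$ when $G$ is infinite.

\begin{conv}\label{setting}
In \S\S\ref{prelim}--\ref{lower}, the group $\Gamma$ acts acylindrically on a hyperbolic space, $\chi:\Gamma\to\Z$ is a homomorphism, and $t\in\Gamma$ satisfies $\chi(t)=1$. The subgroup $G<\ker\chi$ is finitely generated and contains two independent loxodromic elements. Lengths and balls refer to the word metric of $G$.
\end{conv}

In this setting $G$ contains a non-abelian free subgroup, so $\lambda>1$.

\subsection{Standard paths}
Fix a loxodromic element $f\in G$. It lies in a unique maximal virtually cyclic subgroup $E<\Gamma$, and $E\cap xEx^{-1}$ is finite for $x\notin E$ \cite[\S6.1]{DGO}. Fix also $u\in G\setminus E$. Put $\mathbb Y=\Gamma/E$ and $o=E\in\mathbb Y$. Elements of $\mathbb Y$ are called \emph{vertices}.

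The nearest point projections between the translates of an $E$-orbit satisfy the axioms of Bestvina--Bromberg--Fujiwara \cite{BBF}; see \cite[\S4.5]{DGO}. By \cite[Theorem 4.1]{BBFS}, a bounded equivariant modification makes them satisfy the strong projection axioms, with some constant $\kappa>0$. For $X,Z\ne Y$, let $d_Y(X,Z)$ be the diameter of the union of the modified projections of $X$ and $Z$ to $Y$. These functions are $\Gamma$-invariant and symmetric, and satisfy the triangle inequality.

Fix $K\ge3\kappa$. The \emph{standard path} $[X,Z]$ is a finite ordered sequence of distinct vertices from $X$ to $Z$. Its \emph{interior} consists of the vertices $Y\ne X,Z$ with $d_Y(X,Z)>K$. The path $[X,X]$ is a single vertex, with empty interior.

\begin{prop}[{\cite[Prop.~2.3, Lemma 2.4, Cor.~2.5, Lemma 3.6]{BBFS}}]\label{standard}
Standard paths have the following properties.
\begin{enumerate}
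\item Translates, reversals and subpaths of standard paths are standard.
\item Suppose that consecutive terms of $Y_0,\dots,Y_k$ are distinct, and that $d_{Y_i}(Y_{i-1},Y_{i+1})>K$ for $0<i<k$. Then $[Y_0,Y_k]$ is the concatenation of the paths $[Y_{i-1},Y_i]$.
\item For any $X,Y,Z$, the interior of $[X,Z]$ consists of an initial segment of the interior of $[X,Y]$, then at most two vertices, then a terminal segment of the interior of $[Y,Z]$.
\end{enumerate}
\end{prop}

Let $m(X,Z)$ be the number of interior vertices of $[X,Z]$, and put $m(x):=m(o,xo)$ for $x\in\Gamma$.

\begin{lem}\label{basic}
There are constants $L,N_0\ge1$ such that:
\begin{enumerate}
\item $m(x)\le L|x|$ for all $x\in G$.
\item If $m(X,Y)\le r$, the interiors of $[X,Z]$ and $[Y,Z]$ coincide after at most $r+2$ initial vertices are removed from each.
\item At most $N_0$ elements of $\Gamma$ take a given ordered pair of distinct vertices to another given pair.
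\end{enumerate}
\end{lem}

\begin{proof}
Proposition \ref{standard}(3) gives $m(X,Z)\le m(X,Y)+m(Y,Z)+2$, which implies (1). For (2), apply the same statement to $(X,Y,Z)$ and to $(Y,X,Z)$, and keep the longer of the two common terminal segments. For (3), the stabiliser of two distinct vertices is conjugate to a finite subgroup of $E$. Such subgroups have bounded order.
\end{proof}

\subsection{Admissible products and axes}
Since $f$ is loxodromic, there is $N>0$ such that $d_o(Z,f^NZ)>2K$ for every $Z\ne o$. By the triangle inequality, for any $x,y\in\Gamma\setminus E$ we can choose a \emph{connector} $e(x,y)\in\{1,f^N\}$ with
$$d_o\big(x^{-1}o,\,e(x,y)\,yo\big)>K.$$
For $x_1,\dots,x_k\in\Gamma\setminus E$, define
$$x_1*\dots*x_k:=x_1\,e(x_1,x_2)\,x_2\cdots e(x_{k-1},x_k)\,x_k .$$
This is a version of the admissible paths of \cite{Y,GY}. Connectors belong to $G$ and fix $o$. So Proposition \ref{standard}(2) shows that, for $w=x_1*\dots*x_k$,
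\begin{equation}\label{concat}
[o,wo]\ \text{ is the concatenation of the paths }\ p_i[o,x_io],
\end{equation}
where $p_i$ is the part of the product which precedes $x_i$.

\begin{lem}\label{decode}
Let $w=x*u*y$ with $x,y\notin E$. Then $w$ and the vertex $xo$ of $[o,wo]$ determine $(x,y)$ up to boundedly many choices. A given $w\in G$ has $\prec1+|w|$ such expressions, and $\prec(1+|w|)^2$ expressions of the form $x*u*y*u*z$.
\end{lem}

\begin{proof}
Let $p$ be the part of the product preceding an occurrence of $u$. By \eqref{concat}, $po$ and $puo$ are vertices of $[o,wo]$, and the second comes $m(u)+1$ steps after the first. So $po$ determines $p$ up to $N_0$ choices. The factors are determined by these elements $p$, by $w$ and by the connectors. Finally, $[o,wo]$ has at most $L|w|+2$ vertices.
\end{proof}

An \emph{axis} of $\gamma\in\Gamma$ is an oriented bi-infinite sequence of vertices whose finite subpaths are standard, and which $\gamma$ shifts forward by a positive number of steps. That number is its \emph{period}.

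\begin{lem}\label{axis}
An element has at most one axis.
\end{lem}

\begin{proof}
Let $A,A'$ be axes of $\gamma$, and choose $Y\in A$ and $Y'\in A'$. Apply Proposition \ref{standard}(3) twice. All but $2m(Y,Y')+4$ interior vertices of $[\gamma^{-k}Y,\gamma^kY]$ lie on $[\gamma^{-k}Y',\gamma^kY']$. Taking $k$ large, we see that every $\langle\gamma\rangle$-orbit in $A$ meets $A'$, so $A\subset A'$. In particular $Y\in A'$. Both axes are then the concatenation of the paths $\gamma^i[Y,\gamma Y]$.
\end{proof}

\subsection{Purely exponential growth}
For $x\in G$, put $\bar x=x$ if $x\notin E$, and $\bar x=xu$ otherwise. Then $\bar x\notin E$, and $x\mapsto\bar x$ is at most two-to-one. For a constant $C_0$,
\begin{equation}\label{length}
|\bar x*u*\bar y|\le|x|+|y|+C_0 .
\end{equation}

The next estimate is due to Coornaert \cite{Co} for hyperbolic groups and to Yang \cite{Y} in the presence of a contracting element. For growth in acylindrically hyperbolic groups, see \cite{DY}. We need it only as a tool, and include a short proof.

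\begin{lem}\label{peg}
We have $\sharp B_n\asymp\lambda^n$.
\end{lem}

\begin{proof}
Let $P(z)=\sum_{x\in G}z^{|x|}$. For $1/(2\lambda)\le z<1/\lambda$, Lemma \ref{decode} and \eqref{length} give
$$P(z)^2\prec\sum_{w\in G}(1+|w|)z^{|w|}\prec P'(z).$$
Thus $-(1/P)'\succ1$, and integration yields $P(z)\prec(1/\lambda-z)^{-1}$.

Put $s_i=\sigma_i\lambda^{-i}$. Taking $z=(1-1/n)/\lambda$, we obtain $\sum_{i\le n}s_i\prec n$. Hence $s_i+s_{n-i}\prec1$ for some $i$, and $1\le s_n\le s_is_{n-i}\prec1$. As $\lambda>1$, the lemma follows.
\end{proof}

\section{Elements with positive drift}\label{drift}

The group $E$ contains $\langle f\rangle$ with finite index, so $\chi(E)=0$. We may therefore define the \emph{height} of a vertex by $\chi(xo):=\chi(x)$. Elements of $\ker\chi$ preserve heights, and $t$ raises them by one.

A \emph{weight} is a function $\psi:\Z\to[-1,1]$. The $\psi$-\emph{sum} of a finite sequence of vertices is the sum of $\psi$ over their heights. For $x\in G$, let $\psi[x]$ be the $\psi$-sum of the interior of $[o,xo]$.

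\subsection{Vertices of height zero}
Let $m_0(x)$ be the number of interior vertices of $[o,xo]$ of height zero.

\begin{lem}\label{zero}
There is $c>0$ such that, for all large $n$,
$$\sum_{x\in B_n}m_0(x)\ge2cn\,\sharp B_n .$$
Moreover, the set $\mathcal Y_n:=\{y\in B_n: m_0(y)\ge cn\}$ satisfies $\sharp\mathcal Y_n\succ\lambda^n$.
\end{lem}

\begin{proof}
There are $\succ n\lambda^n$ pairs $(x,y)$ with $|x|+|y|=n-C_0$. Each gives an element $w=\bar x*u*\bar y\in B_n$ and an interior vertex $\bar xo$ of $[o,wo]$ of height zero. By Lemma \ref{decode}, this assignment has bounded fibres. Together with Lemma \ref{peg}, this proves the first assertion. Since $m_0\le Ln$ on $B_n$, it follows that $\sharp\mathcal Y_n\ge(c/L)\,\sharp B_n$.
\end{proof}

\subsection{From positive mean to positive partial sums}
Fix $c$ as above; note that $c\le L$. The first step of the next proof is the argument of Pliss's lemma \cite{P}.

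\begin{lem}\label{pliss}
There are constants $\eta\in(0,1)$ and $D>0$ with the following property. Let $n$ be large, and let $\psi$ be any weight with
$$\sum_{x\in B_n}\psi[x]\ge cn\,\sharp B_n.$$
Let $\mathcal A(\psi,n)$ be the set of $a\in B_n$ such that
\begin{enumerate}
\item $m(a)\ge\eta n$, and
\item for every $j\le m(a)$, the first $j$ interior vertices of $[o,ao]$ have $\psi$-sum at least $\eta j-D$.
\end{enumerate}
Then $\sum_{a\in\mathcal A(\psi,n)}\lambda^{-|a|}\succ n$, uniformly in $\psi$.
\end{lem}

\begin{proof}
Put $\eta=c/(16L)$. Since $\psi[x]\le Ln$ on $B_n$, a proportion at least $c/(2L)$ of the elements $x\in B_n$ satisfy $\psi[x]\ge cn/2$. Fix such an $x$. Let $V_1,\dots,V_m$ be the interior vertices of $[o,xo]$, and set
$$T_k=\sum_{i\le k}\big(\psi(\chi(V_i))-\eta\big).$$
Then $T_0=0$, $T_m\ge cn/4$, and $T_{k+1}-T_k\le1$.

For an integer $1\le r\le cn/8$, let $k=k(r)$ be the last index with $T_k\le r$. Then $r-1<T_k\le r$, so these indices are positive and pairwise distinct. Call the vertices $V_{k(r)}$ \emph{good}. If $V_k$ is good, then $m-k\ge cn/8$ and $T_j>T_k$ for all $j>k$. In other words, $[V_k,xo]$ has at least $cn/8$ interior vertices, and the first $j$ of them have $\psi$-sum at least $\eta j$ for every $j$.

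We next match good vertices with points of a word geodesic. Put $R=\lceil64/c\rceil$. Cut a geodesic word for $x$ into $q\le n/R+1$ pieces, all of length $R$ except possibly the last. Let $1=x_0,x_1,\dots,x_q=x$ be the corresponding prefixes.

By Proposition \ref{standard}(3) and induction, all but $2(q-1)\le cn/32$ of the vertices $V_k$ are interior to some path $[x_io,x_{i+1}o]$. For large $n$, at least $cn/16$ good vertices are therefore of this kind. Each of these paths has at most $LR$ interior vertices. Hence there are at least $cn/(16LR)$ indices $i$ for which $[x_io,x_{i+1}o]$ has a good interior vertex $V_k$.

For such an $i$ we have $m(x_io,V_k)\le LR$. By Lemma \ref{basic}(2), the interiors of $[x_io,xo]$ and $[V_k,xo]$ agree after at most $LR+2$ initial vertices are removed from each. Translation by $x_i^{-1}\in G$ preserves heights. So $a=x_i^{-1}x$ belongs to $\mathcal A(\psi,n)$, for $D=3(LR+2)$ and $n$ large.

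The pair $(x,i)$ is determined by $(x_i,a)$, and $|x_i|\le n-|a|$. Counting these pairs and using Lemma \ref{peg}, we get
$$n\lambda^n\prec\sum_{a\in\mathcal A(\psi,n)}\sharp B_{n-|a|}\prec\lambda^n\sum_{a\in\mathcal A(\psi,n)}\lambda^{-|a|}.\qedhere$$
\end{proof}

\subsection{A weight which detects the shift}
The weight below depends on $n$. We thus avoid having to prove that the distribution of heights converges.

\begin{lem}\label{weight}
For every large $n$ there is a weight $\psi$ such that both $\psi$ and $\check\psi(k):=-\psi(k-1)$ satisfy the hypothesis of Lemma \ref{pliss}.
\end{lem}

\begin{proof}
Consider the pairs $(x,V)$ with $x\in B_n$ and $V$ interior to $[o,xo]$. Let $M$ be their number. Let $M_0$ and $M_+$ be the numbers of pairs in which $V$ has zero and positive height respectively. Define
$$\theta=\frac{M_++M_0/2}{M}\in(0,1),\qquad \psi(k)=\mathbf 1_{\{k\ge0\}}-\theta .$$
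Then $\check\psi(k)=\theta-\mathbf 1_{\{k\ge1\}}$, and
$$\sum_{x\in B_n}\psi[x]=M_++M_0-\theta M=\frac{M_0}2=\theta M-M_+=\sum_{x\in B_n}\check\psi[x].$$
By Lemma \ref{zero}, $M_0/2\ge cn\,\sharp B_n$.
\end{proof}

\section{Lower bound on conjugacy classes in a coset}\label{lower}

The following is the main counting result. It does not require $t$ to normalise $G$.

\begin{prop}\label{coset}
Under Convention \ref{setting}, the set $B_nt$ meets $\succ\lambda^n$ conjugacy classes of $\Gamma$.
\end{prop}

\begin{proof}
Fix a large $n$, and let $\psi$ be given by Lemma \ref{weight}. Consider the triples $(a,y,b)$ with
$$a\in\mathcal A(\psi,n),\qquad b^{-1}\in\mathcal A(\check\psi,n),\qquad y\in\mathcal Y_{3n-|a|-|b|}.$$
Each of $a,y,b$ has an interior vertex on its path, so none lies in $E$. As $3n-|a|-|b|\ge n$, we have $m_0(y)\ge cn$. By Lemmas \ref{zero} and \ref{pliss}, the number of triples is
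$$\succ\lambda^{3n}\Big(\sum_a\lambda^{-|a|}\Big)\Big(\sum_b\lambda^{-|b|}\Big)\succ n^2\lambda^{3n}.$$
Note that $t\notin E$. To each triple we associate
$$\gamma=e(t,a)\cdot(a*u*y*u*b*t)\in B_{3n+C_1}t,$$
where $C_1$ is a constant. By Lemma \ref{decode}, each $\gamma$ arises from $\prec n^2$ triples. The set $\Omega$ of these elements therefore satisfies $\sharp\Omega\succ\lambda^{3n}$. It suffices to show that each conjugacy class contains boundedly many elements of $\Omega$.

Let $\gamma\in\Omega$. Applying \eqref{concat} to its powers shows that the concatenation $A(\gamma)$ of the paths $\gamma^i[o,\gamma o]$ is an axis. Its period is $p=m(\gamma)+1\prec n$. Since $\chi(\gamma)=1$, every $\langle\gamma\rangle$-orbit on the axis contains exactly one vertex of height zero. Hence
\begin{equation}\label{pzero}
A(\gamma)\ \text{ has exactly $p$ vertices of height zero.}
\end{equation}

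Put $D'=D+2(m(t)+1)$. Call a vertex $J\in A(\gamma)$ a \emph{junction} if:
\begin{itemize}
\item[(J1)] for every $k\le\eta n$, the $k$ vertices following $J$ have $\psi$-sum at least $\eta k-D'$;
\item[(J2)] for every $k\le\eta n$, the $k$ vertices preceding $J$ have $\psi$-sum at most $-\eta k+D'$;
\item[(J3)] at least $cn$ of the $p$ vertices following $J$ have height zero.
\end{itemize}

We check that $o$ is a junction. It is followed by a $G$-translate of $[o,ao]$, which gives (J1). The path $[o,\gamma o]$ contains a $G$-translate of $[o,yo]$, which gives (J3). The vertex $o$ is preceded by $[t^{-1}o,o]$. Before that comes a translate of $[o,bo]$ by an element on which $\chi$ equals $-1$. Read backwards, this is a copy of $[o,b^{-1}o]$ with all heights lowered by one. Since $\psi(k-1)=-\check\psi(k)$ and $b^{-1}\in\mathcal A(\check\psi,n)$, we obtain (J2).

\begin{claim}
The number of junctions on $A(\gamma)$ is bounded independently of $n$ and $\gamma$.
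\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $k\le\eta n$ vertices lie strictly between two junctions. Apply (J1) at the first and (J2) at the second. This gives $\eta k-D'\le-\eta k+D'$, so $k\le D'/\eta$. Thus any $\lfloor\eta n\rfloor$ consecutive vertices include at most $D'/\eta+2$ junctions. As $p\prec n$, any $p$ consecutive vertices include at most $C_2$ junctions, for a constant $C_2$.

Now count the pairs $(J,V)$ in which $J$ is a junction and $V$ is a vertex of height zero among the $p$ vertices following $J$. By \eqref{pzero} there are at most $C_2p$ pairs. By (J3), each junction occurs in at least $cn$ of them. So there are at most $C_2p/(cn)\prec1$ junctions.
\end{proof}

Fix $\gamma_0\in\Omega$, and suppose that $\gamma\in\Omega$ satisfies $x\gamma x^{-1}=\gamma_0$ for some $x\in\Gamma$. Replacing $x$ by $x\gamma^{-\chi(x)}$, we may assume that $\chi(x)=0$. By Lemma \ref{axis}, $x$ maps $A(\gamma)$ onto $A(\gamma_0)$. It preserves orientation, period and heights. Therefore $xo$ is a junction of $A(\gamma_0)$, and $xt^{-1}o$ is the vertex $m(t)+1$ steps before it.

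By the Claim and Lemma \ref{basic}(3), there are boundedly many choices for $x$, and hence for $\gamma=x^{-1}\gamma_0x$. So $B_{3n+C_1}t$ meets $\succ\lambda^{3n}$ conjugacy classes. The statement for all radii follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Fix a non-elementary acylindrical action of $\Gamma=\Gamma_\varphi$ on a hyperbolic space. Define $\chi$ by $\chi(G)=0$ and $\chi(t)=1$. The group $G$ is infinite, since $\Gamma$ is not virtually cyclic.

An infinite normal subgroup of $\Gamma$ acts non-elementarily \cite[\S7]{O}, so $\ker\chi$ contains two independent loxodromic elements. Now $\ker\chi$ is the increasing union of the groups $t^{-k}Gt^k$. So one of these groups, and hence $G$, contains such a pair, and Convention \ref{setting} holds.

Since $xg\varphi(x)^{-1}\,t=x(gt)x^{-1}$, the number $\sharp\Cl(n)$ is at least the number of conjugacy classes meeting $B_nt$. Proposition \ref{coset} and Lemma \ref{peg} give $\lambda^n\prec\sharp\Cl(n)\le\sharp B_n\prec\lambda^n$.
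\end{proof}

\section{Automorphisms of finite outer order}\label{finite}

In this section and the next, $G$ is a non-elementary hyperbolic group. Thus $\sharp B_n\asymp\lambda^n$ \cite{Co}. For $\varphi\in\Aut(G)$, define
$$Q(n):=\sum_{z\in B_n}\lambda^{-(|z|+|\varphi^{-1}(z)|)/2}.$$

\begin{prop}\label{second}
If $\varphi$ has finite order in $\Out(G)$, there is a constant $C$ such that $\sharp\Cl(n+C)\succ\lambda^n/Q(n+C)$.
\end{prop}

\subsection{A finite extension}
Assume that $\varphi$ has finite order in $\Out(G)$. The centraliser of $G$ in $\Gamma_\varphi$ is normal. It meets $G$ in the finite centre of $G$, and has non-trivial image in $\Gamma_\varphi/G=\Z$. So it is virtually $\Z$, and has a characteristic infinite cyclic subgroup.

Let $\hat G$ be the quotient of $\Gamma_\varphi$ by that subgroup. It contains $G$ with finite index, so it is hyperbolic. We still write $t$ for the image of $t$, and we fix a word length $\|\cdot\|$ on $\hat G$. Two standard facts are needed.

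The first is the extension lemma \cite{AL,Y}. There are a finite set $F\subset G$ and a constant $D_1$ such that, for all $p,q\in\hat G$, some $v\in F$ satisfies
\begin{equation}\label{ext}
\|pvq\|\ge\|p\|+\|q\|-D_1 .
\end{equation}
One may take for $F$ large powers of three pairwise independent elements of infinite order in $G$.

The second comes from Coornaert--Knieper \cite{CK1}; see also \cite[\S4]{GY}.

\begin{lem}\label{straight}
Fix $D_2\ge0$. Each conjugacy class of $\hat G$ contains $\prec n$ elements $\gamma$ with $\|\gamma\|\le n$ and $\|\gamma^2\|\ge2\|\gamma\|-D_2$.
\end{lem}

\begin{proof}
Apart from finitely many $\gamma$, the broken geodesic through the points $\gamma^i$, $i\in\Z$, is a uniform quasi-geodesic. Suppose that $\gamma$ and $\gamma_0$ are two such elements and $x\gamma x^{-1}=\gamma_0$. The line of $\gamma_0$ and the $x$-translate of the line of $\gamma$ have the same endpoints, so they are uniformly close. Multiplying $x$ on the left by a power of $\gamma_0$, we may assume that $x$ is uniformly close to a fixed geodesic from $1$ to $\gamma_0$. This leaves $\prec n$ choices for $x$.
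\end{proof}

\subsection{Counting coincidences}

\begin{proof}[Proof of Proposition \ref{second}]
There are at least $n\lambda^n$ pairs $(a,b)\in G^2$ with $|a|+|b|=n$. For each, use \eqref{ext} to choose $v\in F$ for the pair $(b,ta)$. Then choose $v'\in F$ for the pair $(bvta,bvta)$. Pass to a set $\mathcal P$ of $\succ n\lambda^n$ pairs on which $v$ and $v'$ are constant. For $(a,b)\in\mathcal P$, put
$$h=bv\varphi(a)\in G,\qquad \gamma=bvtav'=htv'.$$
Then $\|\gamma\|\prec n$ and $\|\gamma^2\|\ge2\|\gamma\|-D_2$ for a constant $D_2$. Moreover $\gamma$ is conjugate to $(av'bv)t\in B_{n+C}t$. Here and below, $C$ denotes a constant which may increase from line to line. By Lemma \ref{straight},
\begin{equation}\label{classes}
\sharp\Cl(n+C)\succ\frac1n\,\sharp\{h:(a,b)\in\mathcal P\}.
\end{equation}

By the choice of $v$, the point $b$ is uniformly close to a geodesic from $1$ to $ht$ in $\hat G$. The inclusion $G\to\hat G$ is a quasi-isometry. So by the Morse lemma, $b$ is uniformly close to any geodesic from $1$ to $h$ in $G$.

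Suppose that $(a,b)$ and $(\tilde a,\tilde b)$ give the same $h$. After exchanging them if necessary, the points $1,b,\tilde b,h$ lie near a geodesic in this order. Put $z=b^{-1}\tilde b$ and $z_1=v^{-1}zv$. Then $\varphi(a)=z_1\varphi(\tilde a)$, and
$$|b|+|z|\le|\tilde b|+C,\qquad |z_1|+|\varphi(\tilde a)|\le|\varphi(a)|+C .$$
The second inequality places $z_1$ near a geodesic from $1$ to $\varphi(a)$. Applying the quasi-isometry $\varphi^{-1}$ and the Morse lemma, we obtain
$$|\varphi^{-1}(z)|+|\tilde a|\le|a|+C.$$
Since $|a|+|b|=|\tilde a|+|\tilde b|=n$, these inequalities give $z\in B_{n+C}$ and
$$|b|+|\tilde a|\le n+C-\max\{|z|,|\varphi^{-1}(z)|\}.$$

The triple $(b,z,\tilde a)$ determines both pairs. For $r\le n+C$, the number of $(b,\tilde a)$ with $|b|+|\tilde a|\le r$ is $\prec n\lambda^r$. Summing over $z$, we find $\prec n\lambda^nQ(n+C)$ ordered couples of elements of $\mathcal P$ with the same $h$. By the Cauchy--Schwarz inequality,
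$$\sharp\{h:(a,b)\in\mathcal P\}\succ\frac{(n\lambda^n)^2}{n\lambda^nQ(n+C)}=\frac{n\lambda^n}{Q(n+C)}.$$
The proposition now follows from \eqref{classes}.
\end{proof}

\subsection{The Manhattan curve}
Let $|\cdot|$ and $|\cdot|_*$ be two word lengths on $G$, with growth rates $e^{\omega}$ and $e^{\omega_*}$. Let $\Theta(s)$ be the abscissa of convergence in $r$ of
$$\sum_{z\in G}e^{-s|z|_*-r|z|}.$$
The function $\Theta$ is convex, with $\Theta(0)=\omega$ and $\Theta(\omega_*)=0$. Cantrell and Tanaka \cite[Theorems 1.1, 1.2 and Proposition 3.1]{CT} proved that it is affine on $[0,\omega_*]$ only if the two metrics are roughly similar. The latter means that $\omega|z|-\omega_*|z|_*$ is bounded.

\begin{lem}\label{manhattan}
If $\varphi$ is a rough isometry, then $Q(n)\prec n$. Otherwise $Q(n)$ is bounded.
\end{lem}

\begin{proof}
In the first case $Q(n)\asymp\sum_{z\in B_n}\lambda^{-|z|}\asymp n$.

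In the second case, take $|z|_*=|\varphi^{-1}(z)|$. This is the word length for $\varphi(S)$, so $\omega_*=\omega=\log\lambda$. The two metrics are not roughly similar. Hence $\Theta(\omega/2)<\omega/2$, and the series converges at $r=s=\omega/2$.
\end{proof}

\section{Rough isometries: end of the proof of Main Theorem}\label{rough}

The upper bound adapts the cyclic permutation argument of \cite{CK2}. It makes no assumption on the order of $\varphi$.

\begin{prop}\label{upper}
If $\varphi\in\Aut(G)$ is a rough isometry, then $\sharp\Cl(n)\prec\lambda^n/n$.
\end{prop}

\begin{proof}
Let $C$ bound $\big||\varphi(x)|-|x|\big|$, and let $N_1$ exceed the order of every finite subgroup of $G$. Consider a $\varphi$-conjugacy class whose shortest element $g$ has length $k\ge1$. Let $x_0=1,x_1,\dots,x_{k-1}$ be the proper prefixes of a geodesic word for $g$. The elements
$$g_i=x_i^{-1}g\,\varphi(x_i),\qquad 0\le i<k,$$
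lie in the class and in $B_{k+C}$. If no value occurs more than $4N_1^2$ times, the class has $\succ k$ elements in $B_{k+C}$. There are $\prec\lambda^k/k$ classes of this kind.

Otherwise, some value $h$ occurs at $4N_1^2+1$ indices. Among them are indices $i_0<\dots<i_{N_1}$ with $i_{N_1}-i_0<k/(4N_1)$. The elements $y_j=x_{i_0}^{-1}x_{i_j}$, $1\le j\le N_1$, are distinct, have length less than $k/(4N_1)$, and satisfy
\begin{equation}\label{fix}
h\varphi(y_j)h^{-1}=y_j .
\end{equation}
There are $\prec\lambda^{k/4}$ possible tuples $(y_j)$.

Fix one tuple. It generates an infinite subgroup, which therefore contains an element $w$ of infinite order. If $h$ and $h'$ both solve \eqref{fix}, then $h'h^{-1}$ centralises $w$. The centraliser of $w$ is finite-by-cyclic, so it has an infinite cyclic subgroup of index less than $N_1$. Stable lengths of elements of infinite order in $G$ are bounded away from zero. Hence the centraliser has $\prec k$ elements in $B_{2k+2C}$, uniformly in $w$.

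So there are $\prec k\lambda^{k/4}\prec\lambda^k/k$ classes of the second kind. Summing over $k\le n$ completes the proof.
\end{proof}

It remains to check the hypothesis of Theorem \ref{torus}. The next observation is essentially due to Genevois \cite{G1}, and holds for an arbitrary group.

\begin{lem}\label{aut}
Let $H$ be an infinite group with finite centre. Let $A$ be an acylindrically hyperbolic subgroup of $\Aut(H)$ containing $\Inn(H)$. If $\varphi\in A$ has infinite order in $\Out(H)$, then $\Gamma_\varphi$ is acylindrically hyperbolic.
\end{lem}

\begin{proof}
Conjugation on $H$ defines a homomorphism $\Gamma_\varphi\to A$. Its kernel is the centre of $H$, which is finite. So a non-elementary acylindrical action of $A$ induces an acylindrical action of $\Gamma_\varphi$. This action is non-elementary, because the infinite normal subgroup $\Inn(H)$ of $A$ acts non-elementarily \cite[\S7]{O}.
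\end{proof}

\begin{proof}[Proof of the Main Theorem]
The group $G$ has finite centre. Its automorphism group is acylindrically hyperbolic, by \cite{G1} if $G$ is one-ended and by \cite[Theorem 1.1]{GH} otherwise.

Suppose that $\varphi$ has infinite order in $\Out(G)$. Lemma \ref{aut} and Theorem \ref{torus} give $\sharp\Cl(n)\asymp\lambda^n$. By Proposition \ref{upper}, $\varphi$ is then not a rough isometry.

Suppose that $\varphi$ has finite order in $\Out(G)$. Proposition \ref{second} and Lemma \ref{manhattan} give $\sharp\Cl(n)\succ\lambda^n/n$ if $\varphi$ is a rough isometry, and $\sharp\Cl(n)\succ\lambda^n$ if it is not. The matching upper bounds are Proposition \ref{upper} and $\sharp\Cl(n)\le\sharp B_n$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Groups with positive twisted conjugacy ratio}

\begin{proof}[Proof of Corollary \ref{examples}]
In each case $G$ is acylindrically hyperbolic, so its centre is finite \cite{O}. The group $\Aut(G)$ is acylindrically hyperbolic in case (1) by \cite[Theorem 1.1]{GH}, and in case (3) by \cite{G2}. In case (2), the automorphisms permuting the peripheral conjugacy classes form an acylindrically hyperbolic group, by \cite[Theorem 1.3]{GH}. Now apply Lemma \ref{aut} and Theorem \ref{torus}.
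\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Inner automorphisms and automorphisms permuting $S$ are rough isometries. Conversely, a rough isometry preserves translation lengths in the Cayley tree. A minimal irreducible action on a tree is determined by its translation lengths, up to equivariant isometry \cite{CM}. So the outer class of $\varphi$ is induced by an automorphism of the quotient rose, which permutes $S$. The Main Theorem gives the result.
\end{proof}

\subsection{Dependence on the generating set}\label{finiteexamples}

\begin{example}
In the free group on $a,b$, let $\varphi(a)=a^{-1}$ and $\varphi(b)=ab$. Then $\varphi$ has order two. For the basis $\{a,b\}$ we have $|\varphi(b^k)|=2|k|$, so the twisted conjugacy ratio is positive. The basis $\{b,ab\}$ is permuted by $\varphi$, and for this basis the ratio is zero.
\end{example}

In the next example, the convergence in Lemma \ref{manhattan} can be checked by hand.

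\begin{example}
Let $G=\Z/4*\Z/4$, and let $\varphi$ exchange the factors. Let $S$ consist of the three non-trivial elements of the first factor and the elements $\pm1$ of the second. Syllables in the first factor have lengths $1,1,1$, and those in the second have lengths $1,1,2$. So $x=1/\lambda$ satisfies $3x(2x+x^2)=1$.

Summing over reduced words gives
$$\sup_nQ(n)=1+2\sum_{k\ge1}\big(2x+x^{3/2}\big)^k .$$
By the strict Cauchy--Schwarz inequality, $(2x+x^{3/2})^2<3x(2x+x^2)=1$. Hence $Q(n)$ is bounded, and $\tcr_S(\varphi)>0$ by Proposition \ref{second}. If we add the element $2$ of the second factor to $S$, then $\varphi$ permutes the generators and the ratio becomes zero.
\end{example}

\subsection{Transcendental growth series}

\begin{proof}[Proof of Corollary \ref{series}]
By the Main Theorem, the series is comparable to $-\log(1-\lambda z)$ as $z$ increases to $1/\lambda$. An algebraic function has a Puiseux expansion at $1/\lambda$. It therefore either stays bounded or grows like a negative power of $1-\lambda z$, and neither is the case here.
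\end{proof}

\end{document}
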